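\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}

\begin{document}

\title[Rubin's conjecture at dyadic and anomalous primes]{On Rubin's conjecture on local units at dyadic and anomalous primes}
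\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Rubin's conjecture on anticyclotomic local units, in its general form in terms of root numbers, for every prime $p$, every quadratic extension of $\qp$ and every conjugate symplectic character with Hodge--Tate weights $0$ and $1$. The new cases include all ramified quadratic extensions of $\Q_2$ and the anomalous characters over $\Q_3(\mu_3)$, where the Iwasawa cohomology is not free. The proof rests on a quadratic form on the complex which computes local Galois cohomology. For odd $p$ the same method decides which non-generic symplectic families of rank two over a regular ring have an integral sign decomposition, and shows that some do not. We end with an application to the curve $y^2=x^3-x$ at $2$ and to the Fermat cubic at $3$.
\end{abstract}

\maketitle

\section{Introduction}

At a prime $p$ which does not split in the field of complex multiplication, the Bloch--Kato subgroups of the twists of a CM elliptic curve do not vary in a $p$-adic family. Rubin \cite{Ru} discovered that along the anticyclotomic tower they should vary in \emph{two} families. Let $K/\qp$ be a quadratic extension, $K_\infty=\bigcup K_n$ its anticyclotomic $\zp$-extension, and $\psi:G_K\to\cO^\times$ a character whose induction to $\qp$ has cyclotomic determinant and is de Rham with Hodge--Tate weights $0$ and $1$. The Iwasawa cohomology
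\[H=\varprojlim_n H^1(K_n,\cO(\psi))\]
has rank two over the Iwasawa algebra $\La$. Let $H_\pm$ consist of the classes which specialise into the Bloch--Kato subgroup at every finite order twist of local root number $\mp1$. The assertion in question is
\begin{equation}\label{rubin}
H=H_+\oplus H_-.
\end{equation}
For unramified $K$ and the Lubin--Tate character of $-p$ this is Rubin's conjecture on local units; see \cite[\S1.3]{BKNO} for the translation. Being an integral statement, \eqref{rubin} is the basis of the integral $p$-adic $L$-functions and signed main conjectures in \cite{Ru,AH,BKNO2}.

Burungale, Kobayashi and Ota \cite{BKO} proved the original conjecture for $p\geq5$. Yan and Zhu \cite{YZ} added $p=3$, and very recently Burungale and Kezuka \cite{BuKe} proved its analogue for the Lubin--Tate tower over the unramified quadratic extension of $\Q_2$. The most general result so far is the local sign decomposition of Burungale, Kobayashi, Nakamura and Ota \cite[Thm.~1.3]{BKNO}. It splits $H^1(\qp,T)$ into two isotropic submodules for every symplectic family $T$ of rank two, provided that $p$ is odd and that $T$ is \emph{generic}, i.e., its residual representation has no invariants. Under these two hypotheses it gives \eqref{rubin}, also for ramified $K$. The same authors prove a variant in the excluded cases, and they remark that for odd $p$ an integral decomposition seems to persist without genericity \cite[Rem.~1.4]{BKNO}. The excluded cases contain the two most classical examples. Over a ramified quadratic extension of $\Q_2$ no $\psi$ is generic, which rules out the congruent number curves at $2$, and the curves $x^3+y^3=n$ are not generic at $3$.

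We prove \eqref{rubin} for all $p$, $K$ and $\psi$ (Theorem \ref{main}). One of the two summands is always free. The other is isomorphic to the annihilator of the second Iwasawa cohomology group, so it is free only in the generic case. We also answer the question about non-generic families over regular coefficient rings. For odd $p$ and $H^0(\qp,T)=0$, the torsion-free quotient of $H^1(\qp,T)$ is a sum of two isotropic submodules if and only if the annihilator of $H^2(\qp,T)$ is generated by two elements at every prime of height two (Theorem \ref{criterion}). This condition can fail (Example \ref{exodd}). For $p=2$ there is a further obstruction, which already occurs for generic crystalline representations (Example \ref{extwo}).

The method is to put a quadratic form on the middle term of the complex computing $H^\ast(\qp,T)$. In the non-generic case this term becomes the space of $2\times2$ matrices with the determinant form, and the complex is determined by a single matrix of rank one. Factoring that matrix gives both isotropic submodules and the exact defect of their sum. The interpretation of $H_\pm$ as isotropic submodules is that of \cite{BKNO}. Quadratic refinements of cup products through Heisenberg groups are due to Zarhin \cite{Za} and Poonen--Rains \cite{PR}, and strictly self-dual models of Selmer complexes were used by Mazur and Rubin \cite{MR}. To match the two summands with root numbers we follow Rubin's use of elliptic units, combined with the nonvanishing of quadratic twists. In the known cases this gives a short proof of \eqref{rubin} which uses neither the $p$-adic Langlands correspondence nor the nonvanishing of $L$-values modulo $p$. As in Rubin's conjecture, and unlike in \cite{BKNO}, we identify the signs only at twists of finite order.

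\section{The sign decomposition}\label{local}

Let $p$ be any prime, $G=G_{\qp}$ and $\kappa$ the cyclotomic character. By a \emph{coefficient ring} we mean a complete noetherian local ring with finite residue field of characteristic $p$. Throughout, $(R,\m,k)$ is a coefficient ring which is a factorial domain of characteristic zero.

A \emph{symplectic family} is a free $R$-module $T$ of rank two with a continuous action of $G$ and an isomorphism $\bigwedge^2T\cong R(1)$. We write $[\,,]$ for the alternating pairing on $T$, and we put $T_B=T\otimes_RB$, $\overline T=T_k$ and $H^i(-)=H^i(G,-)$. For every coefficient ring $B$ over $R$ the Tate pairing
\[\langle x,y\rangle=\inv(x\cup y)\in B\]
on $H^1(T_B)$ is symmetric. We always assume
\begin{equation}\label{hyp}
H^0(T)=0\quad\text{and}\quad h:=\dim_kH^0(\overline T)\leq1.
\end{equation}
The second condition is automatic for odd $p$, since then $\det\overline T$ is nontrivial. The family is \emph{generic} if $h=0$.

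\subsection{Galois cohomology}

The complex $C^\bullet(G,T)$ of continuous cochains is perfect, commutes with change of coefficients and satisfies local duality \cite[1.6.5, 1.6.12]{FK}. Hence there are a complex of finite free modules
\[P=[\,P^0\xrightarrow{d^0}P^1\xrightarrow{d^1}P^2\,],\qquad d^0\equiv d^1\equiv0\bmod\m,\]
and a map of complexes $\iota:P\to C^\bullet(G,T)$ inducing isomorphisms $H^i(P\otimes_RB)\cong H^i(T_B)$ for all $B$. We call $P$ the minimal complex of $T$. As $P^i\otimes k=H^i(\overline T)$, the three ranks are $h$, $2h+2$, $h$. Thus
\[H^2(T)\cong R/I\]
for an ideal $I$, which is the unit ideal exactly when $T$ is generic.

Suppose that $h=1$, identify $P^0$ with $R$, and put $v=d^0(1)$. By \eqref{hyp} we have $v\neq0$. Duality gives a quasi-isomorphism of $P$ with $\Hom(P,R)[-2]$, and this is an isomorphism because both complexes are minimal. So $I$ is generated by the coordinates of $v$; in particular $d^1\ne 0$. Since $H^0(T/JT)=\{t\in R/J: tv=0\}$, every ideal $J\subseteq\m$ satisfies
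\begin{equation}\label{ideal}
I\subseteq J\iff H^0(T/JT)\to H^0(\overline T)\text{ is nonzero}.
\end{equation}

For both values of $h$, the space $H^1(T)\otimes\Frac R$ is a plane on which the Tate pairing is nondegenerate.

\begin{defn}
The family $T$ is \emph{split} if this plane contains a nonzero isotropic vector. It then contains exactly two isotropic lines. We write $N$ for $H^1(T)$ modulo torsion and $N_1,N_2$ for the intersections of $N$ with the two lines. We say that $T$ \emph{has a sign decomposition} if it is split and $N=N_1\oplus N_2$.
\end{defn}

\subsection{Quadratic forms}

The polar form of a quadratic form $q$ is $q(x+y)-q(x)-q(y)$, and $q$ is nonsingular if its polar form is perfect.

\begin{defn}
The family $T$ is \emph{even} if there is a $G$-invariant quadratic form $T/2T\to R/2R$ with polar form $[\,,]$.
\end{defn}

This makes sense because $\kappa\equiv1\bmod 2$. For odd $p$ every family is even.

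\begin{prop}\label{model}
Let $T$ be even. Then $P^1$ carries a nonsingular quadratic form $q$ whose polar form restricts on $\ker d^1$ to the pull-back of the Tate pairing. If $h=1$, then
\[q(v)=0\quad\text{and}\quad H^1(T)=v^\perp/Rv.\]
\end{prop}

\begin{proof}
Let $q$ be the pull-back under $\iota$ of the form $q_R$ of Lemma \ref{cochain} in the appendix. That lemma gives the assertion about $\ker d^1$. It also shows that the polar form of $q$ reduces modulo $\m$ to the Tate pairing on $P^1\otimes k=H^1(\overline T)$, which is perfect. So $q$ is nonsingular. As $v$ is a coboundary, we have $q(v)=0$ and $\ker d^1\subseteq v^\perp$. Both modules are kernels of nonzero linear forms, hence they are equal.
\end{proof}

\begin{lem}\label{hyperbolic}
Let $T$ be even, and assume one of the following.
\begin{enumerate}
\item[(a)] There is a prime $\p\not\supseteq I$ such that $R/\p$ is normal of characteristic zero and $H^1(T)\otimes_R\Frac(R/\p)$ contains a nonzero isotropic vector.
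\item[(b)] The prime $p$ is odd and $h=1$.
\end{enumerate}
Then $(P^1,q)$ is hyperbolic and $T$ is split. In particular, taking $\p=0$, the form $q$ is hyperbolic whenever $T$ is split.
\end{lem}

\begin{proof}
We use standard facts on quadratic forms over local rings \cite{Kn}. Since $R$ is complete, $q$ is hyperbolic as soon as its reduction is. Witt cancellation over $\Frac R$ then shows that $T$ is split.

(a) Over $R_\p$ the form $q$ is the orthogonal sum of $H^1(T)_\p$ and $h$ hyperbolic planes, because $v$ becomes unimodular when $h=1$. So $q$ is hyperbolic over $\Frac(R/\p)$. The discriminant algebra of $q$, i.e., the centre of the even Clifford algebra, is a quadratic \'etale $R$-algebra. It splits over $\Frac(R/\p)$, hence over the normal ring $R/\p$, hence over $k$. Over a finite field, a nonsingular form of even rank with split discriminant algebra is hyperbolic.

(b) There is an exact sequence $0\to k\to\overline T\to k(1)\to0$. By duality the annihilator of the image of $H^1(k)$ in $H^1(\overline T)$ is the kernel of $H^1(\overline T)\to H^1(k(1))$, which is the same image. As $p$ is odd, the reduction of $q$ is hyperbolic.
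\end{proof}

\begin{prop}\label{structure}
Let $T$ be even and split. Then $I=fI_1I_2$, where $f\in R$ and each ideal $I_j$ is generated by two coprime elements, in such a way that
\[H^1(T)_{\rm tors}\cong R/f,\qquad N_j\cong I_j,\qquad N/(N_1\oplus N_2)\cong\Hom_R(R/I_1,R/I_2).\]
\end{prop}

\begin{proof}
If $h=0$, then $H^1(T)=P^1$ is a hyperbolic plane and we take $f=1$, $I_1=I_2=R$. Let $h=1$. By Lemma \ref{hyperbolic} we may identify $(P^1,q)$ with $R^2\otimes R^2=M_2(R)$ and the determinant. The polar form is then
\[(x\otimes y,\;x'\otimes y')\mapsto\det(x,x')\det(y,y').\]
The matrix $v$ has rank one. As $R$ is factorial, we can write
\[v=f\cdot a\otimes b\]
with vectors $a,b\in R^2$, each having coprime entries, and $f\in R$ by Gauss's lemma. Let $I_1$ and $I_2$ be generated by the entries of $a$ and of $b$. Then $I=fI_1I_2$. Coprimality gives the exact sequence
\begin{equation}\label{koszul}
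0\to R\xrightarrow{\;a\;}R^2\xrightarrow{\det(a,-)}I_1\to0
\end{equation}
and its analogue for $b$.

The saturation of $Rv$ in $P^1$ is $R(a\otimes b)$. So the torsion of $v^\perp/Rv$ is $R/f$, and $N=v^\perp/R(a\otimes b)$. The submodules $R^2\otimes b$ and $a\otimes R^2$ of $v^\perp$ are saturated, and $q$ vanishes on them. Their images in $N$ are therefore $N_1\cong I_1$ and $N_2\cong I_2$.

Finally, $v^\perp$ is the kernel of the composite
\[R^2\otimes R^2\twoheadrightarrow I_1\otimes I_2\to R,\]
and the kernel of the first map is $a\otimes R^2+R^2\otimes b$. Hence
\[N/(N_1\oplus N_2)\cong\ker(I_1\otimes I_2\to R)=\Tor_1^R(I_1,R/I_2).\]
By \eqref{koszul} the last group is the submodule of $R/I_2$ killed by $I_1$.
\end{proof}

\begin{prop}\label{twogen}
In the situation of Proposition \ref{structure} let $R$ be regular. The following are equivalent.
\begin{enumerate}
\item[(i)] $T$ has a sign decomposition.
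\item[(ii)] No prime of height two contains both $I_1$ and $I_2$.
\item[(iii)] For every prime $\p$ of height two, $IR_\p$ is generated by two elements.
\end{enumerate}
\end{prop}

\begin{proof}
Each $I_j$ is the unit ideal or a complete intersection of height two. So the associated primes of $R/I_2$ are the primes of height two containing $I_2$. Now $\Hom(R/I_1,R/I_2)$ is nonzero exactly when one of them contains $I_1$, which proves that (i) and (ii) are equivalent. It is clear that (ii) implies (iii).

Suppose that (iii) holds and that a prime $\p$ of height two contains $I_1+I_2$. Then $J=I_1I_2R_\p$ is generated by a system of parameters, so $\bigoplus_n J^n/\p J^n$ is a polynomial ring in two variables over the residue field of $\p$. The classes of the products $a_ib_j$ in $J/\p J$ form a matrix of linear forms with determinant zero. Such a matrix is a tensor product of two homogeneous vectors, one of which is constant. By symmetry we may assume that this is the first one. After a change of generators of $I_1R_\p$ the second row of the matrix vanishes. Nakayama's lemma then gives $J=a_1I_2R_\p$ with $a_1\in\p R_\p$. This is impossible, as $J$ has height two.
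\end{proof}

\subsection{Anticyclotomic families}

Let $K/\qp$ be a quadratic extension with quadratic character $\omega$. Let $\Gamma\cong\zp$ be the quotient of $K^\times/\qp^\times$ by its torsion subgroup, and $K_\infty/K$ the corresponding extension. Let $\cO$ be the ring of integers of a finite extension $L$ of $\qp$, with uniformiser $\pi$, and put $\La=\cO[[\Gamma]]$.

\begin{defn}
A continuous character $\psi:G_K\to\cO^\times$ is \emph{admissible} if $\Ind_K^{\qp}\psi$ has determinant $\kappa$ and is de Rham with Hodge--Tate weights $0$ and $1$.
\end{defn}

The first condition says that $\psi$ restricts to $\omega\kappa$ on $\qp^\times$. We fix an admissible $\psi$, write $\bar g$ for the image of $g\in G_K$ in $\Gamma$, and set
\[\Psi(g)=\psi(g)\bar g^{-1},\qquad\T=\Ind_K^{\qp}\La(\Psi),\qquad H=H^1(\T).\]
By Shapiro's lemma $H$ is the module of the introduction. Since $\qp^\times$ has trivial image in $\Gamma$, the family $\T$ is symplectic.

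Let $\Xi$ be the set of characters $\chi:\Gamma\to\overline{\Q}_p^\times$ of finite order. For $\chi\in\Xi$ let $L_\chi$ be the field generated over $L$ by its values and
\[V_\chi=\T\otimes_{\La,\chi}L_\chi=\Ind_K^{\qp}(\psi\chi^{-1}).\]
We write $x_\chi\in H^1(V_\chi)$ for the specialisation of $x\in H$.

\begin{prop}\label{cm}
The family $\T$ satisfies \eqref{hyp}, and $\La/I$ is finite. The module $H$ is torsion-free, $\T$ is split, and $H=N_1\oplus N_2$. One summand is isomorphic to $\La$ and the other to $I$. For every $\chi\in\Xi$ there is a unique $s(\chi)\in\{1,2\}$ such that the specialisation of $N_{s(\chi)}$ spans $H^1_f(V_\chi)$.
\end{prop}

\begin{proof}
Shapiro's lemma gives \eqref{hyp}. Together with \eqref{ideal} it shows that $I$ is generated by the elements $\Psi(g)-1$. If $g_0\in G_K$ maps to a topological generator $\gamma$ of $\Gamma$, we obtain
\[I=(\gamma-\psi(g_0),\;\pi^j),\]
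where $\pi^j\cO$ is generated by the $\psi(g)-1$ with $g\in G_{K_\infty}$. This last ideal is nonzero because $\omega\kappa\neq1$. So $\La/I$ is finite.

In particular the kernel of $\chi:\La\to L_\chi$ does not contain $I$. After localising there, $d^0$ is split injective and $d^1$ is surjective, whence
\begin{equation}\label{special}
H\otimes_{\La,\chi}L_\chi=H^1(V_\chi).
\end{equation}
The subspace $H^1_f(V_\chi)$ is its own annihilator \cite[Prop.~3.8]{BK}, so it is an isotropic line.

In the natural basis of $\T$ the group $G$ acts by monomial matrices. Hence $g$ multiplies the form $t_1t_2$ by $\pm\kappa(g)$, and $\T$ is even. It is split by Lemma \ref{hyperbolic}(a), applied to the augmentation ideal. In Proposition \ref{structure} the element $f$ is a unit, since $\La/I$ is finite. By Proposition \ref{twogen} we have $H=N_1\oplus N_2$, and one of $I_1,I_2$ is the unit ideal. By \eqref{special} the two summands specialise to the two isotropic lines of $H^1(V_\chi)$, which gives the last assertion.
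\end{proof}

\begin{rem}
The family $\T$ is non-generic exactly when $\psi\equiv1\bmod\pi$. This forces $\omega\kappa\equiv1$, so that $p=2$ or $K=\Q_3(\mu_3)$. If $K/\Q_2$ is ramified, then $K^\times/\Q_2^\times$ is a pro-$2$ group and $\T$ is never generic.
\end{rem}

\subsection{Root numbers}

Fix an isomorphism $\overline{\Q}_p\cong\mathbb{C}$ and a nontrivial additive character $e$ of $\qp$, and put $e_K=e\circ\Tr_{K/\qp}$. The Weil--Deligne representation of $\psi$ is $\theta|\cdot|_K^{1/2}$ for a smooth character $\theta$ of $K^\times$ which restricts to $\omega$ on $\qp^\times$. As $K^\times/\qp^\times$ is compact, $\theta$ is unitary. Thus $1$ is not an eigenvalue of Frobenius on $D_{\rm cris}(V_\chi)$, and by \cite[\S3]{BK}
\begin{equation}\label{dualexp}
H^1_f(V_\chi)=\ker(\exp^*).
\end{equation}
The root number of $V_\chi$ is
\[W(\chi)=\varepsilon(\tfrac12,\Ind(\theta\chi^{-1}),e)=c_K\,\varepsilon(\tfrac12,\theta\chi^{-1},e_K)\in\{\pm1\},\]
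where the Langlands constant $c_K$ does not depend on $\chi$. We put $\Xi^\pm=\{\chi\in\Xi:W(\chi)=\pm1\}$ and
\[H_\pm=\{x\in H: x_\chi\in H^1_f(V_\chi)\text{ for all }\chi\in\Xi^\mp\}.\]

\begin{lem}\label{infinite}
Both $\Xi^+$ and $\Xi^-$ are infinite.
\end{lem}

\begin{proof}
Choose $\delta\in K^\times$ of trace zero. For $t\in\qp$ the character
\[\chi_t(x)=e\big(t\delta\log(x/\bar x)\big)\]
of $K^\times$ belongs to $\Xi$. Let $v_K$ be the normalised valuation and $n=-v_K(t)$ be large. For $v_K(y)\geq n/2+O(1)$ we have $\chi_t(1+y)=e_K(t\delta y)$, so the conductor exponent of $\chi_t$ is $m=n+O(1)$. Choose $c\in K^\times$ with $\chi_t(1+y)=e_K(cy)$ for $v_K(y)\geq m/2$. Then $v_K(c-t\delta)\geq-n/2-O(1)$, and therefore $\theta(c)=\theta(t\delta)$ for large $n$. Deligne's formula for highly ramified twists \cite[4.16]{De} now gives
\[\varepsilon(\tfrac12,\theta\chi_t,e_K)=\theta(t\delta)^{-1}\varepsilon(\tfrac12,\chi_t,e_K).\]
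As $\chi_t$ is trivial on $\qp^\times$, the last factor equals $\chi_t(\delta)$ by Fr\"ohlich--Queyrut \cite[Thm.~3]{FQ}, and $\chi_t(\delta)=1$. Hence $W(\chi_t^{-1})=c_K\theta(\delta)^{-1}\omega(t)$ for large $n$. So both signs occur with arbitrarily large conductor.
\end{proof}

\subsection{The specialisations}

It remains to compare $s(\chi)$ with $W(\chi)$. For this we pass to a global situation. Choose an imaginary quadratic field $F$ with $F\otimes\qp=K$, and let $\omega_F$ be its quadratic character.

\begin{lem}\label{globalise}
There is a unitary Hecke character $\Theta$ of $F$ with $\Theta|_{\A_\Q^\times}=\omega_F$ and $\Theta_\infty(z)=(z/|z|)^{\pm1}$, such that the $p$-adic character $\psi_\Theta$ of $G_F$ attached to $\Theta|\cdot|_F^{1/2}$ restricts to $\psi$ on $G_K$.
\end{lem}

\begin{proof}
Choose the sign in $\Theta_\infty$ to match the Hodge--Tate weights of $\psi$. The characters $\omega_F$, $\theta$ and $\Theta_\infty$ glue to a unitary character of the subgroup $D=\A_\Q^\times K^\times\mathbb{C}^\times$ of $\A_F^\times$. Looking at a third place shows that $D\cap F^\times=\Q^\times$. Since $D/\A_\Q^\times$ is compact, $D/\Q^\times$ is a closed subgroup of the id\`ele class group, and the character extends. Finally, a de Rham character of $G_K$ is determined by its Weil--Deligne representation and its labelled Hodge--Tate weights.
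\end{proof}

Let $\Gamma'$ be the Galois group of the anticyclotomic $\zp$-extension of $F$. Its decomposition group at $p$ is open and equals $\Gamma$. Let $\cO'\supseteq\cO$ be the ring of integers of a finite extension of $L$ containing the values of $\psi_\Theta$. Then $\La'=\cO'[[\Gamma']]$ is finite and free over $\La$. Define $\T'$ from $\psi_\Theta$ and $\Gamma'$ as before. It is a representation of $G_\Q$, and $H^1(\qp,\T')=H\otimes_\La\La'$.

For a finite order character $\xi$ of $\Gamma'$, the function $L(s,\Theta\xi^{-1})$ is the $L$-function of a newform of weight two and trivial character. Its local root numbers at the places $\ell\neq p$ do not depend on $\xi$. Indeed, if $\ell$ does not split in $F$, then $F_\ell^\times$ has finite, hence trivial, image in $\Gamma'$. If $\ell$ splits, the local parameter has the form $\mu\oplus\mu^{-1}$, its root number is $\mu(-1)$, and $\xi$ is unramified at $\ell$. So the global root number is
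\begin{equation}\label{globalsign}
w(\Theta)\,W(\xi|_\Gamma)
\end{equation}
for a sign $w(\Theta)$ independent of $\xi$. We use the following two known results.

\smallskip
(E) \emph{There is a class $z\in H^1(\Q,\T')$, unramified outside $p$ and the conductor of $\Ind\Theta$, such that for every $\xi$ of finite order the dual exponential of $z_\xi$ at $p$ vanishes if and only if $L(\frac12,\Theta\xi^{-1})=0$.}

This is the explicit reciprocity law for elliptic units, which holds for every $p$; see \cite[\S15.5, Prop.~15.9]{Ka} with $r=1$. We take the integral class attached to an auxiliary ideal $\mathfrak a\neq\cO_F$. The resulting factor is the difference of two numbers of absolute values $\mathrm{N}\mathfrak a$ and $\mathrm{N}\mathfrak a^{1/2}$, so it is nonzero. The omitted Euler factors are nonzero at the centre as well.

\smallskip
(N) \emph{For every newform $\phi$ of weight two and trivial character there is a Dirichlet character $\eta$ with $\eta^2=1$, trivial on $\qp^\times$, such that $L(\frac12,\phi\otimes\eta)\neq0$.}

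By \cite[Thm.~B]{FH} it suffices to find such an $\eta$ with root number $+1$. Either the trivial character will do, or the character of an imaginary quadratic field in which $p$ and all primes dividing the level split.

\begin{prop}\label{signs}
The function $s$ is constant on $\Xi^+$ and on $\Xi^-$, and takes different values on the two sets.
\end{prop}

\begin{proof}
Fix $\chi\in\Xi$ and extend it to a character $\xi$ of $\Gamma'$. Twisting $\Theta$ by $\eta\circ\mathrm{N}_{F/\Q}$, with $\eta$ as in (N), preserves the properties in Lemma \ref{globalise}. So we may assume that $L(\frac12,\Theta\xi^{-1})\neq0$, and then $w(\Theta)=W(\chi)$. Write the localisation of $z$ at $p$ as $z_1+z_2$ with $z_i\in N_i\otimes_\La\La'$, and let $j$ be the index different from $s(\chi)$. By (E) and \eqref{dualexp} the specialisation of $z_j$ at $\xi$ is nonzero. Now $N_j\otimes_\La\La'$ is isomorphic to an ideal of finite index in $\La'$. By Weierstrass preparation $z_j$ vanishes at only finitely many characters.

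Let $\chi'\in\Xi$ have $W(\chi')=-W(\chi)$, and extend it to $\xi'$. By \eqref{globalsign} we have $L(\frac12,\Theta\xi'^{-1})=0$, so $z_{\xi'}$ lies in $H^1_f$. If $s(\chi')=s(\chi)$, this means that $z_j$ vanishes at $\xi'$. We conclude that $s(\chi')\neq s(\chi)$ for all but finitely many $\chi'$ with $W(\chi')=-W(\chi)$.

By Lemma \ref{infinite}, any two characters of the same root number can be compared in this way with a single $\chi'$ of the opposite root number. As $s$ takes only two values, the proposition follows.
\end{proof}

We can now put the pieces together.

\begin{thm}[Rubin's conjecture]\label{main}
Let $p$ be any prime, $K/\qp$ any quadratic extension and $\psi$ any admissible character of $G_K$. Then
\[H=H_+\oplus H_-.\]
Both summands are isotropic. One is free of rank one over $\La$, and the other is isomorphic to the ideal generated by the elements $\psi(g)-\bar g$, $g\in G_K$. For every $\chi\in\Xi^\mp$ the specialisation of $H_\pm$ spans $H^1_f(V_\chi)$.
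\end{thm}

\begin{proof}
By Proposition \ref{signs} we can rename $N_1,N_2$ as $N_+,N_-$ so that $N_\pm$ specialises to $H^1_f$ on $\Xi^\mp$. Then $N_\pm\subseteq H_\pm$. If $x\in H_\pm$, its component in $N_\mp$ vanishes on the infinite set $\Xi^\mp$, and so it is zero. Thus $H_\pm=N_\pm$, and Proposition \ref{cm} gives all assertions.
\end{proof}

\section{The case of general families}

We return to an arbitrary symplectic family satisfying \eqref{hyp}. The next lemma shows that evenness is necessary in the generic case. Its proof is a version of the formula of Poonen and Rains \cite{PR} for self cup products.

\begin{lem}\label{necessary}
Let $p=2$. A generic family with a sign decomposition is even.
\end{lem}

\begin{proof}
Put $B=R/2R$, let $T'$ be the base change of $T_B$ along the Frobenius endomorphism of $B$, and write $t\mapsto t'$ for the map $T\to T'$. The quadratic forms on $T_B$ with polar form zero are the elements of $\Hom_B(T',B)$. Choose any quadratic form $Q$ on $T_B$ with polar form $[\,,]$. Then $c(g)=Q\circ g^{-1}-Q$ is a cocycle with values in $\Hom_B(T',B)$, and $T$ is even if its class vanishes.

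For a cocycle $x$ with values in $T_B$ we have
\[[x(g),gx(g')]=Q(x(gg'))-Q(x(g))-Q(gx(g')),\]
which says that $x\cup x+d(Q\circ x)=c\cup x'$. Since $T$ is generic, $H^1(T)$ is free, and the sign decomposition gives $\langle x,x\rangle\in2R$ for all $x\in H^1(T)$. So $c$ annihilates all classes $x'$. Again by genericity, these classes generate $H^1(T')$, and the duality between $H^1(T')$ and $H^1(\Hom_B(T',B))$ is perfect. Hence the class of $c$ is zero.
\end{proof}

\begin{thm}\label{criterion}
Let $T$ be a symplectic family satisfying \eqref{hyp} over a regular coefficient ring $R$ of characteristic zero, and let $I$ be the annihilator of $H^2(T)$.
\begin{enumerate}
\item[(i)] Suppose that $p$ is odd and $T$ is not generic, or that $p=2$ and $T$ is even and split. Then $T$ has a sign decomposition if and only if $IR_\p$ is generated by two elements for every prime $\p$ of height two.
\item[(ii)] Suppose that $p=2$ and $T$ is generic. Then $T$ has a sign decomposition if and only if it is even and split.
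\end{enumerate}
\end{thm}

\begin{proof}
Combine Lemma \ref{hyperbolic}(b), Proposition \ref{twogen} and Lemma \ref{necessary}.
\end{proof}

The condition in (i) is empty over a discrete valuation ring, so the obstruction cannot be seen on a single representation. It does occur in one variable.

\begin{ex}\label{exodd}
Let $p$ be odd and $R=\zp[[X]]$. Let $\nu:G\to R^\times$ correspond to the character of $\qp^\times$ which is trivial on $\mu_{p-1}$ and sends $p$ to $1+p^2$ and $1+p$ to $1+pX$. The values of $\nu-1$ generate the ideal $(p^2,pX)$, and so do those of $\nu^{-2}-1$. The groups $H^i(\mu_p)$ have dimensions $0,2,1$ for $i=0,1,2$. Hence the minimal complex of $R(\kappa\nu^{-2})$ is
\[R^2\xrightarrow{(p^2,\;pX)}R\]
in degrees $1$ and $2$. The cocycle $(X^2,-pX)$ defines a symplectic family
\[0\to R(\kappa\nu^{-1})\to T\to R(\nu)\to0\]
with $H^0(T)=0$ and $h=1$. By \eqref{ideal}, an ideal $J\subseteq\m$ contains $I$ if and only if $\nu\equiv1\bmod J$ and the extension splits modulo $J$. As the displayed complex has no term in degree $0$, the extension splits modulo $J$ exactly when $X^2,pX\in J$. So $I=\m^2$, which needs three generators. Therefore $T$ has no sign decomposition.
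\end{ex}

\begin{ex}\label{extwo}
Let $R=W(\mathbb{F}_4)$ and let $\alpha$ be an unramified character of $G_{\Q_2}$ of order three. A generator of $H^1(R(\alpha^2\kappa))\cong R$ defines a generic crystalline representation
\[0\to R(\alpha\kappa)\to T\to R(\alpha^{-1})\to0\]
whose reduction is a nonsplit extension. The image of $G$ on $\overline T$ thus has even order and a quotient of order three. The orthogonal group of a nonsingular binary form over $\mathbb{F}_4$ is dihedral of order $6$ or $10$, and has no such subgroup. So $T$ is not even and has no sign decomposition.
\end{ex}

\section{Elliptic curves}

Let $E/\Q$ have complex multiplication by the ring of integers of $F$, and let $p$ be any prime which does not split in $F$. Put $K=F\otimes\qp$ and $\cO=\cO_K$. Then $T_pE=\cO(\psi)$ for an admissible $\psi$. As $F$ has class number one, its anticyclotomic $\zp$-extension $F_\infty$ is totally ramified at $p$, so that $\Gamma'=\Gamma$ and $\T$ is a representation of $G_\Q$. The Pontryagin dual of $H$ is $H^1(K_\infty,E[p^\infty])$. Since $E$ has potentially supersingular reduction and $K_\infty$ is deeply ramified, this group equals $E(K_\infty)\otimes\qp/\zp$ by \cite[\S4]{CG}. Writing $A_\pm$ for the annihilator of $H_\pm$, we obtain from Theorem \ref{main}
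\[E(K_\infty)\otimes\qp/\zp=A_+\oplus A_-.\]

We spell out the global consequence in the two classical cases
\[E:\ y^2=x^3-x,\quad p=2,\qquad\text{and}\qquad E:\ x^3+y^3=1,\quad p=3.\]
Here $F=\Q(\zeta)$ with $\zeta$ of order $4$ or $3$, the curve has good reduction outside $p$, and $L(E,1)\neq0$. Let $F_S$ be the maximal extension of $F$ unramified outside $p$. Let $\Sel^\pm$ be the group of classes in $H^1(F_S/F_\infty,E[p^\infty])$ whose localisation at $p$ lies in $A_\pm$.

\begin{thm}\label{curves}
In these two cases the following hold.
\begin{enumerate}
\item[(i)] Localisation identifies $H^1(F_S/F,\La(\Psi))$ with $H_-$. This module is not free, and $H_+$ is free.
\item[(ii)] The group $\Sel^+$ is zero, and the Pontryagin dual of $\Sel^-$ is free of rank one over $\La$.
\item[(iii)] For every $\chi\in\Xi$ the Selmer group $H^1_f(\Q,V_\chi)$ has dimension $0$ if the global root number of $V_\chi$ is $+1$, and dimension $1$ otherwise.
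\end{enumerate}
\end{thm}

\begin{proof}
(i) The points of $E[1-\zeta]$ are $F$-rational, so $\Psi$ is residually trivial. By Kummer theory $H^1(F_S/F,\mathbb{F}_p)$ has the basis $\zeta,1-\zeta$. These classes remain independent in $K^\times/K^{\times p}$, because $1-\zeta$ is a uniformiser and $\zeta$ is not a $p$-th power in $K$. The global Euler characteristic formula gives $H^2(F_S/F,\mathbb{F}_p)=0$. Hence the minimal complex for the cohomology of $\La(\Psi)$ over $F_S/F$ has the form $\La\to\La^2$ in degrees $0$ and $1$. Its localisation map to $P$ is bijective in degree $0$ and split injective in degree $1$.

It follows that $M=H^1(F_S/F,\La(\Psi))$ is a saturated submodule of $H$. It has rank one and needs two generators, so it is not free. The root number of $E$ is $-1$ at infinity and $+1$ at all finite primes other than $p$. By \eqref{globalsign} the global root number of $V_\chi$ is therefore $-W(\chi)$. So the class $z\in M$ of (E) lies in $H_-$, and it is nonzero because $L(E,1)\neq0$. This forces $M=H_-$, and $H_+$ is free by Theorem \ref{main}.

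(ii) As the global $H^2$ vanishes, the Poitou--Tate sequence identifies the dual of $H^1(F_S/F_\infty,E[p^\infty])$ with $H/M$. The dual of $\Sel^\pm$ is thus $H/(H_-+H_\pm)$, and Theorem \ref{main} applies.

(iii) The vanishing of the global $H^2$ also shows that $H^1(F_S/\Q,V_\chi)=M\otimes_{\La,\chi}L_\chi$. This line injects into $H^1(\qp,V_\chi)$, and its image is $H^1_f(\qp,V_\chi)$ exactly when $W(\chi)=+1$.
\end{proof}

For a curve of conductor $27$ at the inert prime $2$, the vanishing of a signed Selmer group was proved in \cite{BuKe}.

\appendix

\section{Heisenberg groups and cup products}

We give the construction of \cite{Za,PR} on the level of cochains, which is the form needed in Proposition \ref{model}.

\begin{lem}\label{cochain}
Let $T$ be an even symplectic family. For the coefficient rings $B$ over $R$ there are quadratic forms $q_B:C^1(G,T_B)\to B$, compatible with change of $B$, with the following property. On cocycles $q_B$ depends only on the cohomology class, and its polar form is the Tate pairing.
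\end{lem}

\begin{proof}
Fix a basis of $\zp(1)$, and a basis of $T$ in which $[s,t]=s_1t_2-s_2t_1$. Choose $c_1,c_2\in R$ such that $c_1t_1^2+t_1t_2+c_2t_2^2$ is $G$-invariant modulo $2$, and put
\[\beta(s,t)=c_1s_1t_1+s_1t_2+c_2s_2t_2.\]
Then $\beta(s,t)-\beta(t,s)=[s,t]$. So for $g\in G$ the form
\[\beta_g(s,t)=\beta(gs,gt)-\kappa(g)\beta(s,t)\]
is symmetric, and $\beta_g(t,t)\in2R$. Thus $\rho_g(t)=\frac12\beta_g(t,t)$ is a quadratic form over $R$ with polar form $\beta_g$. It is continuous in $g$ and satisfies $\rho_{gg'}(t)=\rho_g(g't)+\kappa(g)\rho_{g'}(t)$. All these forms can now be base changed to $B$. The rules
\[(u,s)(u',t)=(u+u'+\beta(s,t),\,s+t),\qquad g(u,t)=(\kappa(g)u+\rho_g(t),\,gt)\]
make $B\times T_B$ into a central extension of $T_B$ by $B(1)$ on which $G$ acts by automorphisms. For a cochain $x\in C^1(G,T_B)$ set
\[\Phi(x)(g,g')=\beta(x(g),gx(g'))+\rho_g(x(g')).\]
This is a quadratic map to $C^2(G,B(1))$. On cocycles it is the formula for the connecting map $H^1(T_B)\to H^2(B(1))$ of the central extension \cite[I.5.7]{Se}. So it takes cocycles to cocycles, and the class of $\Phi(x)$ depends only on that of $x$.

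For cocycles $x,y$ put $u(g)=\beta(x(g),y(g))$. Then
\[du(g,g')=-\beta_g(x(g'),y(g'))-\beta(x(g),gy(g'))-\beta(gx(g'),y(g)),\]
and therefore
\[\big(\Phi(x+y)-\Phi(x)-\Phi(y)+du\big)(g,g')=[y(g),gx(g')].\]
The right hand side is the cup product $y\cup x$.

It remains to extend the invariant map from cocycles to cochains. The quotient of $C^2(G,\zp(1))$ by the cocycles is torsion-free, and $\Ext^1_{\zp}(M,\zp)=0$ for every torsion-free $\zp$-module $M$. So $\inv$ extends to a linear form $\tau$ on $C^2(G,\zp(1))$. For finite $B$ we have $C^i(G,B(1))=C^i(G,\zp(1))\otimes B$ and $H^2(B(1))=H^2(\zp(1))\otimes B$, so $\tau_B=\tau\otimes1$ agrees with $\inv$ on cocycles. Passing to the limit defines $\tau_B$ for every coefficient ring. The forms $q_B=\tau_B\circ\Phi$ have the required properties.
\end{proof}

\end{document}
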